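\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=450pt, totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{A short proof of the Stein--Street theorem on\\ multi-parameter singular Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

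\begin{abstract}
This note gives a short proof of the theorem of Stein and Street that, under a finite-type condition and an algebraic condition on $\gamma$, the operator
\[
f\mapsto \psi(x)\int f(\gamma_t(x))K(t)\,dt
\]
is bounded on $L^p$, $1<p<\infty$, for every product kernel $K$ of small support, and that the associated maximal operator is bounded too. The proof uses no Frobenius theorem, no Carnot--Carath\'eodory balls and no spaces of homogeneous type, and it does not assume the single-parameter theory. These are replaced by one formula for integrating by parts in the parameters, obtained from Cramer's rule. The formula gives the $L^2$ almost orthogonality, and it also reduces the Littlewood--Paley inequality to the classical one on the line.
\end{abstract}

\section{Introduction}

Our aim is to give a direct proof of the main theorem of Stein and Street \cite{SS}. Write $t\in\R^N=\R^{N_1}\times\cdots\times\R^{N_\nu}$ as $(t_1,\dots,t_\nu)$, and put $\delta t=(\delta_1t_1,\dots,\delta_\nu t_\nu)$. The theorem concerns the operators
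\begin{align}
Tf(x)&=\psi(x)\int f(\gamma_t(x))K(t)\,dt,\label{EqT}\\
\sM f(x)&=\psi(x)\sup_{0<\delta_1,\dots,\delta_\nu\le c}\ \int_{|t|\le1}|f(\gamma_{\delta t}(x))|\,dt.\label{EqM}
\end{align}
Here $\gamma_t(x)$ is smooth near the origin of $\R^N\times\R^n$, $\gamma_0(x)\equiv x$, $\psi$ is a smooth cutoff, $c>0$ is small, and $K$ is a product kernel in the sense of Section \ref{SecKer}.

The theory for $\nu=1$ is due to Christ, Nagel, Stein, and Wainger \cite{CNSW}. The multi-parameter theorem was announced in \cite{SS} and proved in \cite{St1,SS2}, and the real analytic case was taken further in \cite{SS3}. As in \cite{SS}, we first take $\gamma$ to be the exponential of a finite sum of vector fields. Section \ref{SecGen} removes this restriction.

\subsection{Statement of the main result}

Let $X_\alpha$, $0<|\alpha|\le L$, be smooth vector fields near $0\in\R^n$, and let
\begin{equation}\label{EqGamma}
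\gamma_t(x)=\exp\Big(\sum_{0<|\alpha|\le L}t^\alpha X_\alpha\Big)x.
\end{equation}
The degree of $\alpha=(\alpha_1,\dots,\alpha_\nu)$ is $\deg\alpha=(|\alpha_1|,\dots,|\alpha_\nu|)\in\N^\nu$, where $\N=\{0,1,\dots\}$. Call $\alpha$ \emph{pure} if exactly one $\alpha_\mu$ is nonzero. Let $\sP$ consist of the pairs $(X_\alpha,\deg\alpha)$ with $\alpha$ pure, and $\sN$ of the remaining pairs. Let $\sS$ be the closure of $\sP$ under the operation $(X,d),(Y,e)\mapsto([X,Y],d+e)$. Both hypotheses ask for a relation
\begin{equation}\label{EqHyp}
X=\sum_{(Y,e)\in\sF,\ e\le d}c^Y_XY,\qquad c_X^Y\in C^\infty,
\end{equation}
where $e\le d$ is meant coordinatewise.
\begin{itemize}
\item \emph{Finite-type condition:} one finite set $\sF\subseteq\sS$ gives \eqref{EqHyp} for all $(X,d)\in\sS$.
\item \emph{Algebraic condition:} each $(X,d)\in\sN$ satisfies \eqref{EqHyp} for some finite $\sF\subseteq\sS$.
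\end{itemize}

\begin{thm}[Stein and Street]\label{ThmMain}
Assume both conditions. If $c>0$ and the support of $\psi$ are small enough, then $\sM$ is bounded on $L^p$ for $1<p<\infty$, and so is $T$, for every product kernel $K$ supported in $\{\max_\mu|t_\mu|<c\}$.
\end{thm}

\begin{rmk}
The proof in \cite{St1,SS2} starts from the quantitative Frobenius theorem of \cite{St0}. This supplies, at each point and scale, a chart on a leaf in which the scaled vector fields $Z_1,\dots,Z_q$ span uniformly. Uniform versions of the curvature and smoothing theorems of \cite{CNSW} are applied in these charts. The passage to $L^p$ uses Calder\'on--Zygmund theory on each leaf and a reproducing formula built by a Neumann series. The later treatment in \cite{St2} rests on the same foundation.

The charts are needed because the rank of $Z_1,\dots,Z_q$ and the sizes of their minors vary with the point and the scale. We never form these minors. We write $q$ parameter derivatives of a product of flows as combinations of the $Z_i$, and take the determinant of the $q\times q$ matrix of \emph{coefficients}. The $Z_i$ may be linearly dependent, so this matrix is not unique. We choose it so that, along one line, the first nonzero Taylor coefficient of the determinant is a fixed positive integer (Lemma \ref{LemCramer}). Uniformity is then automatic.
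\end{rmk}

\begin{rmk}
Much of the outer structure of the argument is inherited. From \cite{SS,St1,SS2} we take the notion of control, the use of pure powers at the scale $2^{-j\wedge k}$, the product form of the operators $D_j$, and the operators $B_j$. High powers of $HH^*$, and determinants vanishing to finite order, go back to \cite{Ch,CNSW}. The bootstrap for the maximal function is that of \cite{NSW1,DR}, and the expansion $I=\sum D_jD_k$ is Coifman's (see \cite{DJS}).

Lemma \ref{LemFlow} is the classical argument of Hermann \cite{He}. Working with the parameters of flows rather than with leaves is in the spirit of \cite{AS}. Lemma \ref{LemWords} combines group commutators, as in \cite{Ho,NSW2}, with Richardson extrapolation. Integrating by parts in parameters after inverting a matrix is familiar from the Malliavin calculus \cite{Mal}; for a recent use of such integrations by parts with averages along flows, in another setting, see \cite{Pe}. Lemma \ref{LemTransfer} is Calder\'on's transference \cite{Ca}.
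\end{rmk}

We quote three classical estimates on the real line, each stated where it is used. Beyond these we need only the formal Campbell--Hausdorff formula, the Cotlar--Stein lemma, Khintchine's inequality, and Riesz--Thorin interpolation for $L^p(\ell^s)$. Throughout, $\|\cdot\|$ is the operator norm on $L^2$, and $\epsilon>0$ may change from line to line.

\section{Product kernels}\label{SecKer}

We recall the definition from \cite{NRS}. A \emph{normalized bump} is a function supported in the unit ball with $C^1$ norm at most $1$.

\begin{defn}
A \emph{product kernel} is a distribution $K$, smooth where every $t_\mu\neq0$, with two properties. First, $|\partial_t^\alpha K(t)|\le C_\alpha\prod_\mu|t_\mu|^{-N_\mu-|\alpha_\mu|}$. Second, for each $\mu$, $\int K(t)\varphi(Rt_\mu)\,dt_\mu$ is a product kernel in the other variables (a bounded number if $\nu=1$), uniformly over $R>0$ and normalized bumps $\varphi$.
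\end{defn}

For $j\in\Z^\nu$ put $2^j=(2^{j_1},\dots,2^{j_\nu})$ and $\eta^{(2^j)}(t)=2^{\sum j_\mu N_\mu}\eta(2^jt)$. The next lemma is a variant of a decomposition in \cite{NRS}.

\begin{lemma}\label{LemKer}
A product kernel supported in $\{\max|t_\mu|<c\}$ can be written as $K=\sum_{j\in\N^\nu}\eta_j^{(2^j)}$ in the sense of distributions, where the $\eta_j$ are bounded in $C^\infty$, are supported in $\{\max|t_\mu|\le4c\}$, and satisfy $\int\eta_j\,dt_\mu=0$ whenever $j_\mu>0$.
\end{lemma}

\begin{proof}
On each factor $\R^{N_\mu}$ choose smooth $\chi,\beta$ supported in $|t_\mu|<2c$, with $\chi=1$ on $|t_\mu|\le c$ and $\int\beta=1$. Put $\chi_k=\chi(2^k\,\cdot)$ and $\langle\varphi\rangle_k=\int\varphi\,\beta^{(2^k)}$, and define
\[
\Pi_0\varphi=\chi\langle\varphi\rangle_0,\qquad
\Pi_k\varphi=(\chi_{k-1}-\chi_k)\varphi+\chi_k\langle\varphi\rangle_k-\chi_{k-1}\langle\varphi\rangle_{k-1}\quad(k>0).
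\]
Let $\eta_j^{(2^j)}$ be the distribution $K\circ(\Pi_{j_1}\otimes\cdots\otimes\Pi_{j_\nu})$. In each variable, $K$ is either cut off to $|t_\mu|\approx2^{-j_\mu}$, or tested against a dilated bump and multiplied by a dilate of $\beta$. So the definition gives the bounds and the supports. The cancellation holds because $\Pi_k1=0$ for $k>0$. It implies $|\int\eta_j^{(2^j)}\varphi|\lesssim2^{-\sum j_\mu}\|\varphi\|_{C^\nu}$, so the series converges.

Finally, $\sum_{k\le m}\Pi_k\varphi=\chi\varphi-\chi_m(\varphi-\langle\varphi\rangle_m)$, and the last term is $O(2^{-m})$ times a dilated normalized bump. Hence the sum agrees with $K$ on tensor products of test functions, and so equals $K$.
\end{proof}

\section{Scaling and integration by parts}\label{SecScale}

Write $|d|=\sum_\mu d_\mu$ for the total degree. Fix $r\ge L$ that bounds the total degrees in the set $\sF$ of the finite-type condition. Let $(X_1,d_1),\dots,(X_q,d_q)$ list the elements of $\sP$ and all their iterated commutators of total degree at most $r$. Repetitions and zero fields are allowed. Let $\Lambda_\mu$ be the set of $i$ for which only the $\mu$th component of $d_i$ is nonzero. For a scale $\delta\in[0,1]^\nu$ put
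\[
Z_i=\delta^{d_i}X_i .
\]

Our functions depend on $x$ and on a parameter $\tau$ in a fixed compact box containing $0$. Such a function is \emph{uniformly smooth} if it and each of its derivatives in $(\tau,x)$ are bounded independently of $\delta$ and of any other indices present. A vector field is \emph{controlled} if it equals $\sum c_iZ_i$ with real, uniformly smooth $c_i$. Multiplying \eqref{EqHyp} by $\delta^d$, we see that near the origin
\begin{equation}\label{EqControl}
[Z_i,Z_l]\quad\text{and}\quad\delta^{\deg\alpha}X_\alpha\quad\text{are controlled, for all }i,l,\alpha.
\end{equation}
This is our only use of the hypotheses.

\subsection{Localization}\label{SecLoc}

We may assume that the $X_\alpha$ have compact support and that \eqref{EqControl} holds on all of $\R^n$. To see this, take a cutoff $\chi(x)$ which equals $1$ near $0$ and is supported where \eqref{EqControl} holds. Replace $X_\alpha$ by $\chi^{|\alpha|}X_\alpha$ if $\alpha$ is pure, and by $\chi^rX_\alpha$ otherwise. This does not change $\gamma$ near the origin. For $k,m\geq1$,
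\[
[\chi^kX,\chi^mY]=\chi^{k+m}[X,Y]+m\chi^{k-1}(X\chi)\,\chi^mY-k\chi^{m-1}(Y\chi)\,\chi^kX.
\]
It follows that \eqref{EqControl} holds on $\R^n$ for the list $\chi^{|d_i|}X_i$. Indeed, $\chi^r$ times a controlled field is controlled by this list, and $\chi^{|d_i+d_l|}[X_i,X_l]$ either belongs to the list or contains the factor $\chi^r$. The same formula shows, by induction, that the $i$th commutator of the new pure fields is $\chi^{|d_i|}X_i$ plus a smooth combination of the $\chi^{|d_l|}X_l$ with $d_l\le d_i$, $d_l\ne d_i$. This relation is triangular, so the new commutators define the same notion of control as the list $\chi^{|d_i|}X_i$.

\subsection{Flows}

We identify a diffeomorphism $g$ of $\R^n$ with the operator $\Gamma f=f\circ g$. Thus $\Gamma(f_1f_2)=(\Gamma f_1)(\Gamma f_2)$, and $\Gamma Y\Gamma^{-1}$ is a vector field when $Y$ is. We write $e^Y$ for the time-one flow of $Y$, and $U(t)f=f\circ\gamma_t$.

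Call a family $\Gamma(\tau)$ \emph{admissible} if the maps $g^{\pm1}(x)-x$ are uniformly smooth and the vector fields
\[
\Gamma Z_i\Gamma^{-1},\qquad\Gamma^{-1}Z_i\Gamma,\qquad(\partial\Gamma)\Gamma^{-1}
\]
are controlled, where $\partial$ is any first-order partial derivative in $\tau$. Conjugation by $\Gamma^{\pm1}$ then preserves control, so $\Gamma^{-1}\partial\Gamma$ is controlled as well. By the product rule, products and inverses of admissible families are admissible. An admissible family is uniformly bounded on every $L^p$, and $\Gamma^*=J\,\Gamma^{-1}$ with a uniformly smooth Jacobian $J$.

\begin{lemma}\label{LemFlow}
Let $Y(h,\tau)$, $0\le h\le1$, be controlled. Then its flow, defined by $\partial_h\Gamma=\Gamma Y$ and $\Gamma(0,\tau)=I$, is admissible. In particular, $e^{sZ_i}$ and $U(\delta t)$ are admissible.
\end{lemma}

\begin{proof}
The bounds on the maps are the standard ones for ordinary differential equations. By \eqref{EqControl}, $[Y,Z_i]=\sum_lc_{il}Z_l$ with uniformly smooth $c_{il}$. Hence
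\[
\partial_h(\Gamma Z_i\Gamma^{-1})=\Gamma[Y,Z_i]\Gamma^{-1}=\sum_l(\Gamma c_{il})\,\Gamma Z_l\Gamma^{-1}.
\]
At each $x$ this is a linear system in $h$. So $\Gamma Z_i\Gamma^{-1}=\sum_lF_{il}Z_l$, where the matrix $F$ solves $\partial_hF=(\Gamma c_{il})F$ and $F|_{h=0}=I$. Both $F$ and $F^{-1}$ are uniformly smooth, so $\Gamma Z_i\Gamma^{-1}$ and $\Gamma^{-1}Z_i\Gamma$ are controlled. The remaining fields are $(\partial_h\Gamma)\Gamma^{-1}=\Gamma Y\Gamma^{-1}$ and $(\partial_\tau\Gamma)\Gamma^{-1}=\int_0^h\Gamma(\partial_\tau Y)\Gamma^{-1}\,dh'$, which are therefore controlled.
\end{proof}

A smooth family of diffeomorphisms $w(s)$, $s\in\R$, has \emph{leading term} $s^mY$ if $w(s)f=f+s^mYf+O(s^{m+1})$ for all smooth $f$. We allow $Y=0$. If $w_1,w_2$ have leading terms $s^{m_1}Y_1,s^{m_2}Y_2$, then
\begin{equation}\label{EqComm}
w_1w_2w_1^{-1}w_2^{-1}=I+[w_1-I,w_2-I]\,w_1^{-1}w_2^{-1}\quad\text{has leading term}\quad s^{m_1+m_2}[Y_1,Y_2].
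\end{equation}

\begin{lemma}\label{LemWords}
For each $i\in\Lambda_\mu$, some finite product of factors $U(sv)^{\pm1}$, with various $v\in\R^{N_\mu}\subseteq\R^N$, has leading term $s^{|d_i|}X_i$.
\end{lemma}

\begin{proof}
Let $\fh_m$ be the set of $Y$ such that some product of this kind has leading term $s^mY$. Multiplying, inverting, and rescaling $s$ show that $\fh_m$ is a real vector space. By \eqref{EqComm}, $[\fh_m,\fh_{m'}]\subseteq\fh_{m+m'}$. It therefore suffices to prove that $X_\alpha\in\fh_m$ for $\alpha\in\N^{N_\mu}$ with $|\alpha|=m$. We use induction on $m$. Let $\fc_k$ be the real span of the iterated commutators of total degree $k$ of two or more $X_\alpha$, $\alpha\in\N^{N_\mu}$. The inductive hypothesis gives $\fc_m\subseteq\fh_m$.

Fix $v$, put $Y_k=\sum_{|\alpha|=k}v^\alpha X_\alpha$, and define
\[
w_1(s)=U(sv),\qquad w_{l+1}(s)=w_l(2s)\,w_l(s)^{-2^l}.
\]
Each step cancels the lowest power of $s$, so $w_l=I+O(s^l)$. By the Campbell--Hausdorff formula, the coefficient of $s^k$ in the formal series $\log w_l$ lies in $\prod_{h=1}^{l-1}(2^k-2^h)\,Y_k+\fc_k$. For $k=l=m$ the product is nonzero, so $Y_m\in\fh_m$. As $v$ varies, the $Y_m$ span the $X_\alpha$ in question.
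\end{proof}

\begin{rmk}\label{RmkABC}
From now on we use only three facts:
\begin{itemize}
\item[(A)] each $[Z_i,Z_l]$ is controlled;
\item[(B)] $U(\delta t)$ is admissible, and $U(0)=I$;
\item[(C)] the conclusion of Lemma \ref{LemWords} holds.
\end{itemize}
They remain true for $U(t)^{-1}$. For $E\subseteq\{1,\dots,\nu\}$, let $t_E$ be $t$ with the components $t_\mu$, $\mu\notin E$, set to $0$. The three facts also hold for the $|E|$-parameter family $U(t_E)$ and the sublist with degrees supported in $E$, as one sees by putting $\delta_\mu=0$ for $\mu\notin E$.
\end{rmk}

\subsection{The main formula}

\begin{lemma}\label{LemCramer}
Let $\Gamma(\tau)$ be admissible on a cube centered at $0$. Let $v_1,\dots,v_q$ be linearly independent vectors and $m_1,\dots,m_q$ positive integers, none depending on $\delta$. Suppose that for small $s_1,\dots,s_q$,
\[
\Gamma(s_1v_1+\cdots+s_qv_q)=w_1(s_1)\cdots w_q(s_q),
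\]
where $w_i$ has leading term $s^{m_i}Z_i$. Put $v=\sum v_i$ and $m=\sum(m_i-1)$. Then there are real, uniformly smooth functions $b,b_{li}$ such that
\begin{equation}\label{EqCramer}
b\,\Gamma Z_lf=\sum_{i}b_{li}\,\partial_{v_i}(\Gamma f)\qquad(1\le l\le q),
\end{equation}
and $\partial_v^mb(\tau,x)\ge\frac12$ for all $x$ and all $\tau$ in a neighborhood of $0$ independent of $\delta$.
\end{lemma}

\begin{proof}
Write $W_i=\Gamma^{-1}\partial_{v_i}\Gamma=\sum_lc_{il}Z_l$ with uniformly smooth $c_{il}$. At $\tau=sv$, the field $W_i$ is the conjugate of $w_i^{-1}w_i'$ by $w_{i+1}\cdots w_q=I+O(s)$. Hence
\begin{equation}\label{EqW}
W_i(sv)=m_is^{m_i-1}Z_i+O(s^{m_i}).
\end{equation}
We now adjust the coefficients so that they have the same expansion. Let $p_{il}(s,x)$ be the Taylor polynomial in $s$, of degree $m_i-1$, of $c_{il}(sv,x)-m_is^{m_i-1}\one_{i=l}$. By \eqref{EqW}, $\sum_lp_{il}Z_l=0$ identically. So we may subtract $p_{il}(\tau\cdot v/|v|^2,x)$ from $c_{il}(\tau,x)$ without changing $W_i$. The new coefficients are uniformly smooth and satisfy
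\[
c_{il}(sv,x)=m_is^{m_i-1}\big(\one_{i=l}+O(s)\big)
\]
uniformly in $x$. The functions $\Gamma c_{il}$ therefore satisfy this too.

Since $\partial_{v_i}(\Gamma f)=\sum_l(\Gamma c_{il})\,\Gamma Z_lf$, Cramer's rule gives \eqref{EqCramer} with $b=\det(\Gamma c_{il})$ and with the cofactors as $b_{li}$. Moreover $b(sv,x)=m_1\cdots m_q\,s^m(1+O(s))$, so $\partial_v^mb(0,x)\ge1$. Uniform smoothness gives the last assertion.
\end{proof}

\section{The $L^2$ theorem}\label{SecL2}

One estimate will cover all the operators we need. For $u\in\R^{\Lambda_\mu}$ and $E\subseteq\{1,\dots,\nu\}$, put
\[
V^\mu_\delta(u)=\prod_{i\in\Lambda_\mu}e^{u_i\delta^{d_i}X_i},\qquad
G^E_\delta(y)=\Big(\prod_{\mu\notin E}V^\mu_\delta(y_\mu)\Big)U(\delta y_E).
\]
Products are taken in increasing order. Here $y_\mu\in\R^{\Lambda_\mu}$ for $\mu\notin E$, while $y_\mu\in\R^{N_\mu}$ for $\mu\in E$. Note that $V_\delta^\mu$ depends on $\delta$ only through $\delta_\mu$. Let $a>0$ be small.

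\begin{defn}
A family of operators $\{S_j\}_{j\in\N^\nu}$ is \emph{cancellative} if each $S_j$ is $S^j(2^{-j})$ or its adjoint, where
\[
S^j(\delta)=\sum_E\int G^E_\delta(y)\,\eta_j^E(y)\,dy
\]
and the following hold. The $\eta_j^E$ are bounded in $C^\infty$ and supported in the cube $|y|_\infty\le a$, and $S^j(\delta)=0$ whenever $\delta_\mu=0$ for some $\mu$ with $j_\mu>0$.
\end{defn}

\begin{thm}\label{ThmL2}
There is $\epsilon>0$ such that, for all small enough $a$, any two cancellative families satisfy
\[
\|S_j\widetilde S_k\|\lesssim2^{-\epsilon|j-k|}.
\]
\end{thm}

\begin{proof}
Let $j\ne k$, and choose $\mu_0$ to maximize $|j_\mu-k_\mu|$. Taking adjoints if necessary, we may assume $k_{\mu_0}>j_{\mu_0}$. Put $\lambda_0=2^{j_{\mu_0}-k_{\mu_0}}$. We work at the scale $\delta=2^{-j\wedge k}$, where $j\wedge k$ is the coordinatewise minimum.

For $0\le\lambda\le1$, let $\delta(\lambda)$ be $2^{-k}$ with its $\mu_0$th coordinate replaced by $\lambda\delta_{\mu_0}$. Then $\delta(\lambda_0)=2^{-k}$ and $\widetilde S^k(\delta(0))=0$. So $S_j\widetilde S_k$ is a sum of $4^\nu$ differences $\Delta=H(\lambda_0)-H(0)$, where
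\[
H(\lambda)f=\int\kappa(\lambda,y,\cdot)\,\Theta(\lambda,y)f\,dy,\qquad
\Theta(\lambda,y)=G^E_{2^{-j}}(y')^{\pm1}\,G^{E'}_{\delta(\lambda)}(y'')^{\pm1}
\]
and $y=(y',y'')$. For $\theta\in[0,1]^\nu$, the family $G^E_{\theta\delta}$ is obtained from $G^E_\delta$ by multiplying the coordinates of $y$ by monomials in $\theta$. Hence $\Theta$ is admissible in $(\lambda,y)$. The amplitude $\kappa$ is uniformly smooth and supported in $|y|_\infty\le a$. We must show that $\|\Delta\|\lesssim\lambda_0^\epsilon$.

\medskip
\noindent\emph{Cancellation.} Let $f\in C_0^\infty$ with $|f|\le1$, and put $g=\Delta f$. Writing $(\partial_\lambda\Theta)\Theta^{-1}=\sum c_lZ_l$, we have
\[
\partial_\lambda(\kappa\,\Theta f)=\Big(\partial_\lambda\kappa-\sum_lZ_l(\kappa c_l)\Big)\Theta f+\sum_lZ_l(\kappa c_l\,\Theta f).
\]
Integration in $y$ and over $0\le\lambda\le\lambda_0$ gives
\begin{equation}\label{EqCancel}
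g=g_0+\sum_{l=1}^qZ_lg_l,\qquad|g|\lesssim1,\qquad|g_0|,\dots,|g_q|\lesssim\lambda_0.
\end{equation}

\noindent\emph{Smoothing.} Fix $\lambda\in\{0,\lambda_0\}$, and put $H=H(\lambda)$ and $R=HH^*$. For an integer $M\geq1$ and $\tau=(y^1,\dots,y^{2M})$,
\[
R^Mg=\int\tilde\kappa(\tau,\cdot)\,\Gamma(\tau)g\,d\tau,\qquad
\Gamma(\tau)=\prod_{h=1}^M\Theta(\lambda,y^{2h-1})\,\Theta(\lambda,y^{2h})^{-1}.
\]
Here $\Gamma$ is admissible, and $\tilde\kappa$ is uniformly smooth and supported in $|\tau|_\infty\le a$. We claim that Lemma \ref{LemCramer} applies to $\Gamma$ when $M$ is a large enough power of $2$.

For every $\mu$, at least one of $2^{-j}$ and $\delta(\lambda)$ has $\mu$th coordinate equal to $\delta_\mu$. So, by setting the other variables to zero, we can reduce any pair $\Theta\Theta^{-1}$ in the product to $U(\delta_\mu y_\mu)^{\pm1}$ or to $V^\mu_\delta(y_\mu)^{\pm1}$, with whichever sign we like. Let $i\in\Lambda_\mu$. In the first case, Lemma \ref{LemWords}, with $s$ replaced by $\delta_\mu s$, gives a product $w_i(s)$ of such factors with leading term $s^{|d_i|}Z_i$. In the second case take $w_i(s)=e^{sZ_i}$. Every other $Z_i$ is an iterated commutator of these, so \eqref{EqComm} gives products $w_i$ with leading terms $s^{m_i}Z_i$ for all $i$. We may assume that no $w_i$ is the empty product, by appending a factor and its inverse.

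Now assign one pair $\Theta\Theta^{-1}$, in order, to each factor of $w_1(s_1)\cdots w_q(s_q)$, and set the unused variables to zero. This exhibits that product as $\Gamma(\sum s_iv_i)$, with nonzero $v_i$ supported on disjoint sets of coordinates. The data $M,v_i,m_i$ depend only on $E$, $E'$, the signs, and which of the two scales was selected for each $\mu$. There are finitely many possibilities. So for small $a$ the conclusion of Lemma \ref{LemCramer} holds on $|\tau|_\infty\le a$ in every case.

We recall the van der Corput sublevel estimate: if $F$ is real and $|F^{(m)}|\ge\frac12$ on an interval, with $m\geq1$, then the part of the interval where $|F|\le\rho$ has measure at most $C_m\rho^{1/m}$ (see \cite{CCW}). Applying it on lines parallel to $v$, we get, for each $x$ and $0<\rho\le1$,
\[
\big|\{|\tau|_\infty\le a:\ |b(\tau,x)|\le\rho\}\big|\lesssim\rho^{1/(m+1)}.
\]
This is trivially true for $m=0$ as well. Fix an even $\zeta\in C_0^\infty(-1,1)$ equal to $1$ near $0$, and put $\kappa_\rho=(1-\zeta(b/\rho))\tilde\kappa$. By \eqref{EqCancel}, \eqref{EqCramer}, and one integration by parts,
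\[
R^Mg=\int\zeta(b/\rho)\,\tilde\kappa\,\Gamma g\,d\tau+\int\kappa_\rho\,\Gamma g_0\,d\tau-\sum_{l,i}\int\partial_{v_i}\Big(\frac{\kappa_\rho b_{li}}{b}\Big)\Gamma g_l\,d\tau .
\]
Thus $|R^Mg|\lesssim\rho^{1/(m+1)}+\lambda_0\rho^{-2}$. The choice $\rho=\lambda_0^{1/3}$ gives $|R^M\Delta f|\lesssim\lambda_0^\epsilon$.

\medskip
\noindent\emph{Conclusion.} By mollification, $\|R^M\Delta f\|_\infty\lesssim\lambda_0^\epsilon\|f\|_\infty$ for all simple $f$. Since $R^M\Delta$ is uniformly bounded on $L^1$, interpolation gives $\|R^M\Delta\|\lesssim\lambda_0^\epsilon$. Now
\[
\|R^l\Delta\|^2=\|\Delta^*R^{2l}\Delta\|\lesssim\|R^{2l}\Delta\|,\qquad\|H^*\Delta\|^2=\|\Delta^*R\Delta\|\lesssim\|R\Delta\|.
\]
As $M$ is a power of $2$, it follows that $\|H^*\Delta\|\lesssim\lambda_0^\epsilon$. This holds for both values of $\lambda$, so
\[
\|\Delta\|^2=\|\Delta^*\Delta\|\le\|H(\lambda_0)^*\Delta\|+\|H(0)^*\Delta\|\lesssim\lambda_0^\epsilon.\qedhere
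\]
\end{proof}

\section{The Littlewood--Paley theory}\label{SecLP}

Fix $\phi\in C_0^\infty(\R)$ supported in $|h|\le2^{-r}a$, with $\phi\ge0$, $\phi(0)>0$, and $\int\phi=1$. In any dimension write $\Phi(u)=\prod_i\phi(u_i)$. For $k\in\N$ let
\[
P_k^\mu=\int V_\delta^\mu(u)\Phi(u)\,du\quad\text{with }\delta_\mu=2^{-k},\qquad D_0^\mu=P_0^\mu,\qquad D_k^\mu=P_k^\mu-P_{k-1}^\mu\quad(k>0).
\]
For $k>0$, a change of variables gives
\begin{equation}\label{EqD}
D_k^\mu=\int V_\delta^\mu(u)\eta(u)\,du,\qquad\eta(u)=\Phi(u)-\prod_{i\in\Lambda_\mu}2^{-|d_i|}\phi(2^{-|d_i|}u_i),\qquad\int\eta=0.
\end{equation}
Hence the operators $D_j=D^1_{j_1}\cdots D^\nu_{j_\nu}$, $j\in\N^\nu$, form a cancellative family. Their sum over $\max j_\mu\le k$ is $P_k^1\cdots P_k^\nu$, which tends to $I$ strongly on $L^2$.

\begin{thm}\label{ThmLP}
If $a$ is small enough and $1<p<\infty$, then
\[
\Big\|\Big(\sum_j|D_jf|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_j|D_j^*f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.
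\]
\end{thm}

We reduce this to a single vector field. For a smooth, compactly supported field $X$, put
\[
\omega[X]=\int\omega(h)e^{hX}\,dh,\qquad M_Xf=\sup_{0<\theta\le1}\int_{-1}^1e^{h\theta X}|f|\,dh.
\]

\begin{lemma}\label{LemTransfer}
Let $1<p<\infty$. Then $M_X$ is bounded on $L^p(\ell^2)$. If $\omega$ is supported in $[-1,1]$, has bounded variation, and has integral zero, then $f\mapsto\{\omega[2^{-k}X]f\}_{k\ge0}$ is bounded from $L^p$ to $L^p(\ell^2)$.
\end{lemma}

\begin{proof}
For $X=d/dh$ on $\R$, the first statement is the Fefferman--Stein inequality \cite{FS}. The second is the Littlewood--Paley inequality; see \cite[Theorem B]{DR}, and note that $|\hat\omega(\xi)|\lesssim\min(|\xi|,|\xi|^{-1})$. For general $X$, fix $x$ and apply these inequalities to functions of the form $h\mapsto\one_{[-2,2]}(h)\,e^{hX}f(x)$. Restrict the left side to $|h|\le1$, and integrate the $p$th powers in $x$. The result follows because $\|e^{hX}f\|_p\approx\|f\|_p$ for $|h|\le2$.
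\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLP}]
By Khintchine's inequality, a bounded linear map $L^p\to L^p(\ell^2)$ extends to $\ell^2$-valued functions. So we may iterate, and it suffices to treat $\{D_k^\mu\}_{k>0}$ and its adjoint family for one $\mu$.

Take $\delta_\mu=2^{-k}$ and the other coordinates of $\delta$ equal to $0$. The $Z_i$ with $i\notin\Lambda_\mu$ then vanish, and we drop them from the list. Lemma \ref{LemCramer} applies to $V=V_\delta^\mu$, with the coordinate vectors as $v_i$ and with every $m_i=1$. Thus $b\ge\frac12$ on $|u|_\infty\le a$, if $a$ is small.

Call $\Sigma=\int\kappa(u,\cdot)V(u)\,du$ an \emph{average} if $\kappa$ is uniformly smooth and supported in this cube. By \eqref{EqCramer},
\[
\Sigma Z_l=-\sum_i\int\partial_{u_i}(\kappa b_{li}/b)\,V(u)\,du
\]
is again an average. The function $\eta$ in \eqref{EqD} has integral zero, so it is the divergence of a smooth field supported in the cube. Each $\partial_{u_i}V$ is a combination of the $VZ_l$ with uniformly smooth coefficients. Integration by parts therefore gives $D_k^\mu=\sum_l\Sigma_lZ_l$ with averages $\Sigma_l$.

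With $\zeta$ as in Section \ref{SecL2}, let $\omega_0(h)=\frac12\operatorname{sgn}(h)\zeta(h)$ and $\omega_1(h)=\frac12\operatorname{sgn}(h)\zeta''(h)$. Both are odd and of bounded variation, and $\omega_0''-\omega_1$ is the derivative of the Dirac mass. Hence $Z=\omega_1[Z]-Z^2\omega_0[Z]$ for every field $Z$, and
\[
D_k^\mu=\sum_{l\in\Lambda_\mu}\Big(\Sigma_l\,\omega_1[Z_l]-(\Sigma_lZ_l^2)\,\omega_0[Z_l]\Big),\qquad Z_l=2^{-k|d_l|}X_l.
\]
The averages $\Sigma_l$ and $\Sigma_lZ_l^2$ are dominated pointwise, uniformly in $k$, by a multiple of the composition $\prod_{i\in\Lambda_\mu}M_{X_i}$. Lemma \ref{LemTransfer} now gives the bound for $\{D_k^\mu\}$.

Finally, $V^*=J\,V^{-1}$ with $J=1+O(2^{-k})$, and $V^{-1}$ is the product of the $e^{-u_iZ_i}$ in reverse order. So $(D_k^\mu)^*$ is an operator of the kind just treated, plus an error of norm $O(2^{-k})$ on $L^p$.
\end{proof}

\section{Auxiliary operators}\label{SecAux}

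The next proposition will be applied to both $T$ and $\sM$.

\begin{prop}\label{PropSum}
Let $\{S_j\}$ be cancellative, and suppose that for some $1<s\le\infty$,
\begin{equation}\label{EqSup}
\big\|\sup_j|S_jf_j|\big\|_s\lesssim\big\|\sup_j|f_j|\big\|_s.
\end{equation}
If $p=2$, or if $\frac12<\frac1p<\frac12+\frac1{2s}$, then all finite sums $\sum_j\pm S_j$ are uniformly bounded on $L^p$.
\end{prop}

\begin{proof}
Absorb the signs into the $S_j$, and let $j$ range over a finite set. Put $D_l=0$ for $l\in\Z^\nu\setminus\N^\nu$. For $k=(k_1,\dots,k_4)\in(\Z^\nu)^4$, define
\[
Q_{j,k}=D_{j+k_1}D_{j+k_2}S_jD_{j+k_3}D_{j+k_4},\qquad Q_k=\sum_jQ_{j,k}.
\]
Theorem \ref{ThmL2}, applied to the adjacent pair whose indices are farthest apart, gives $\|Q_{j,k}\|\lesssim2^{-\epsilon|k|}$. Applied to $D_{j+k_1}^*D_{j'+k_1}$ and $D_{j+k_4}D^*_{j'+k_4}$, it gives
\[
\|Q_{j,k}^*Q_{j',k}\|+\|Q_{j,k}Q_{j',k}^*\|\lesssim2^{-\epsilon|j-j'|}.
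\]
Taking a geometric mean of these bounds and using the Cotlar--Stein lemma, we obtain $\|Q_k\|\lesssim2^{-\epsilon|k|}$. So $\sum_kQ_k$ converges absolutely. Its sum is $\sum_jS_j$, because $\sum D_l=I$.

Let $\frac1{p_0}=\frac12+\frac1{2s}$. The map $\{f_j\}\mapsto\{S_jf_j\}$ is bounded on $L^1(\ell^1)$ and, by \eqref{EqSup}, on $L^s(\ell^\infty)$. Hence it is bounded on $L^{p_0}(\ell^2)$. So is $\{f_j\}\mapsto\{D_jf_j\}$, which is the diagonal part of the $\ell^2$-valued extension of Theorem \ref{ThmLP}. Therefore
\[
|\langle Q_kf,g\rangle|\lesssim\big\|\{D_{j+k_4}f\}\big\|_{L^{p_0}(\ell^2)}\big\|\{D^*_{j+k_1}g\}\big\|_{L^{p_0'}(\ell^2)}\lesssim\|f\|_{p_0}\|g\|_{p_0'}.
\]
By interpolation, $Q_k$ has norm $O(2^{-\epsilon|k|})$ on $L^p$ for $p_0<p<2$ as well. We sum in $k$.
\end{proof}

To create cancellation in the maximal function we follow \cite{SS}. Put
\[
A^E(\delta)=\int G_\delta^E(y)\Phi(y)\,dy,\qquad B(\delta)=\sum_E(-1)^{\nu-|E|}A^E(\delta).
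\]
If $\delta_\mu=0$ and $\mu\notin E$, then $A^E(\delta)=A^{E\cup\{\mu\}}(\delta)$. So $B(\delta)=0$ whenever some $\delta_\mu=0$, and the operators $B_j=B(2^{-j})$ form a cancellative family. The term of $B_j$ with $E=\{1,\dots,\nu\}$ is
\[
A_j=\int U(2^{-j}t)\Phi(t)\,dt.
\]

\section{Completion of the proof}\label{SecEnd}

Fix $a$ so small that Theorems \ref{ThmL2} and \ref{ThmLP} hold for the finitely many families $U(t_E)^{\pm1}$ of Remark \ref{RmkABC}. Choose $c$ so that $\phi>0$ on $[-4c,4c]$. Shrink $c$ and the support of $\psi$ so that the localization in Section \ref{SecLoc} changes neither $T$ nor $\sM$.

\begin{step}
We show, by induction on $\nu$, that $A_*f=\sup_jA_j|f|$ is bounded on $L^p$ for $1<p\le\infty$. The case $\nu=0$ is trivial. Put
\[
A'f=\sum_{|E|<\nu}\sup_jA^E(2^{-j})|f|.
\]
Each term is dominated by a composition of operators $M_{X_i}$ with the maximal operator of the family $U(t_E)$. By Lemma \ref{LemTransfer} and the inductive hypothesis, $A'$ is bounded on $L^p$ for $1<p\le\infty$. Moreover,
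\[
\sup_j|B_jf_j|\le(A_*+A')\big(\sup_j|f_j|\big),\qquad A_*f\le A'f+\Big(\sum_j\big|B_j|f|\big|^2\Big)^{1/2}.
\]
Suppose $A_*$ is bounded on $L^s$. The first inequality gives \eqref{EqSup} for $\{B_j\}$. Proposition \ref{PropSum}, Khintchine's inequality, and the second inequality then show that $A_*$ is bounded on $L^2$, and on $L^p$ for $\frac12<\frac1p<\frac12+\frac1{2s}$. Starting from $s=\infty$, we obtain $p=2$, then $p>\frac43$, then $p>\frac87$, and so on. Together with interpolation, this covers every $p>1$.

Choosing $j$ with $2^{-j_\mu-1}c<\delta_\mu\le2^{-j_\mu}c$ in \eqref{EqM} shows that $|\sM f|\lesssim A_*f$. Hence $\sM$ is bounded.
\end{step}

\begin{step}
Decompose $K$ by Lemma \ref{LemKer}, and put $T_j=\int U(2^{-j}t)\eta_j(t)\,dt$. The families $\{T_j\}$ and $\{T_j^*\}$ are cancellative. Since $|\eta_j|\lesssim\Phi$, we have $|T_jf|\lesssim A_*f$. Likewise $T_j^*$ is dominated by the maximal operator of $U(t)^{-1}$, to which Step 1 also applies. So both families satisfy \eqref{EqSup} for every $s>1$.

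By Proposition \ref{PropSum} and duality, the finite sums $\sum T_j$ are uniformly bounded on $L^p$ for $1<p<\infty$. For $f\in C_0^\infty$ we have $Tf=\psi\sum_jT_jf$ pointwise, so Fatou's lemma gives $\|Tf\|_p\lesssim\|f\|_p$. This proves Theorem \ref{ThmMain}. \qed
\end{step}

\section{More general results}\label{SecGen}

The form \eqref{EqGamma} was used only to obtain (A), (B), and (C). Now let $\gamma$ be any smooth germ with $\gamma_0(x)\equiv x$. Following \cite{SS}, form the vector field $W$ and its Taylor series in $t$:
\[
W(t,x)=\frac{d}{dh}\Big|_{h=1}\gamma_{ht}\circ\gamma_t^{-1}(x)\sim\sum_{\alpha\neq0}t^\alpha X_\alpha(x).
\]
Given $r\geq1$, list the pure $X_\alpha$ and their iterated commutators, up to total degree $r$. Define the $Z_i$ and control as in Section \ref{SecScale}.

\begin{thm}\label{ThmGen}
Suppose that, for some $r$, the fields $[Z_i,Z_l]$ and $W(\delta t)$ are controlled on a fixed neighborhood of the origin, for $\delta\in[0,1]^\nu$. Then the conclusion of Theorem \ref{ThmMain} holds.
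\end{thm}

\begin{proof}
Multiply each pure term $t^\alpha X_\alpha$ of $W$ with $|\alpha|\le r$ by $\chi^{|\alpha|}$, and the rest of $W$ by $\chi^r$. By the argument of Section \ref{SecLoc}, the hypotheses then hold for all $x\in\R^n$. This gives (A).

Let $U(t)$ be the value at $h=1$ of the flow of $h^{-1}W(ht)$. By uniqueness for ordinary differential equations, $U(t)f=f\circ\gamma_t$ near the origin. Since $W(0)=0$, the field $h^{-1}W(h\delta t)$ is the mean of $\partial_{h'}[W(h'\delta t)]$ over $0\le h'\le h$, and so is controlled. Lemma \ref{LemFlow} gives (B).

Finally, $\partial_sU(sv)=U(sv)\,s^{-1}W(sv)$. We use the Magnus expansion \cite{Mag}: the formal logarithm of such a flow is the integral of its generator plus iterated integrals of commutators of the generator. In the notation of Lemma \ref{LemWords}, the coefficient of $s^k$ in $\log U(sv)$ therefore lies in $k^{-1}Y_k+\fc_k$. The proof of that lemma, with $k^{-1}Y_k$ in place of $Y_k$, gives (C).
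\end{proof}

\begin{rmk}
Theorem \ref{ThmGen} is the result stated informally in the last section of \cite{SS}, when ``uniformly'' is read as boundedness of the coefficients in $C^\infty$. If $\nu=1$ and the $X_\alpha$ satisfy H\"ormander's condition, its hypotheses follow from Taylor's theorem, so it contains the $L^p$ bounds of \cite{CNSW} for \eqref{EqT} and \eqref{EqM}. The papers \cite{St1,SS2} go further. They allow other classes of kernels, and coefficients defined only on Carnot--Carath\'eodory balls. We do not treat those extensions here.
\end{rmk}

\end{document}
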